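\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\stau{{\widetilde\tau}}
\def\smu{{\widetilde\mu}}
\def\se{{\widetilde e}}
\def\slep{{\widetilde\ell}}
\def\A{{\cal A}}

\begin{document}

\title{Lepton flavour violation from Higgs and $Z$ emission\\ in the long-lived stau NLSP scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flavour violating decays of right-handed selectrons and smuons into a long-lived stau and a Higgs or $Z$ boson. These decays compete only with a slow three-body decay, so their branching ratio can be much larger than the square of the slepton mixing angle, which sets the size of the usual multilepton signals. We derive closed-form lower bounds on this enhancement, valid for any neutralino mixing. For 800~GeV sleptons with sizeable stau left-right mixing and an open Higgs channel, we find enhancements of $3\times10^4$ and $2\times10^6$ at two benchmark points. Assuming a 10\% efficiency, a 2~TeV linear collider would then discover $\delta^{13}_{RR}$ down to $(2.5\text{--}16)\times10^{-5}$ and $\delta^{23}_{RR}$ down to $(5\text{--}41)\times10^{-5}$. This is 70 to 700 times beyond the multilepton channels. For smaller mass splittings the $Z$ boson gives a gain of 6 to 40.
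\end{abstract}

\maketitle

\section{Introduction}

Neutrino oscillations show that the lepton family numbers are not conserved. In a supersymmetric theory their violation is expected to reach the slepton masses as well, where it would carry information about physics at very high energies. In the basis of diagonal charged lepton masses, the mixing of a right-handed selectron or smuon $\slep_R$ with the staus is described by
\begin{equation}
{\cal M}^2=\begin{pmatrix} m_L^2 & X & \Delta'\\ X & m_R^2 & \Delta\\ \Delta' & \Delta & m^2\end{pmatrix},
\qquad \Delta=\delta^{i3}_{RR}\,m^2,\qquad \Delta'=\delta^{i3}_{RL}\,m_L m .
\label{M2}
\end{equation}
The fields are ordered as $(\stau_L,\stau_R,\slep_R)$, the index is $i=1,2$ for $\ell=e,\mu$, and $X=m_\tau(A_\tau-\mu\tan\beta)$. We take all entries real. Small values of the $\delta$'s are well motivated: in Grand Unified models the top Yukawa coupling induces right-handed slepton mixing proportional to $V_{td}$ and $V_{ts}$ \cite{BH}.

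Flavour is especially easy to follow at a collider when the gravitino is the lightest superparticle and the next-to-lightest (NLSP) is a stau that crosses the detector. For this scenario Ibarra and Roy \cite{IR} analysed final states with two stau tracks and two or four leptons. With $\sqrt s=500$~GeV and 500~fb$^{-1}$ in the $e^-e^-$ mode, they found a $5\sigma$ reach of $\delta^{13}_{RR}\sim0.02$ and $\delta^{23}_{RR}\sim0.03$. The decays of $3\times10^4$ stopped staus would probe mixing angles of $9\times10^{-3}$ at 90\% confidence level \cite{HI}, and neutralino decays at the LHC angles of order 0.1 \cite{Kitano}. In each case the signal probability is of order $\theta^2$, where $\theta$ is the flavour mixing angle. A sample of $N$ sleptons therefore cannot probe much below $\theta\sim1/\sqrt N$.

This limit can be avoided if the flavour conserving decay is slow. It is known that tiny mixings control the slepton lifetime when a mass splitting below $m_\tau$ closes that decay, both with a gravitino \cite{HI} and with a neutralino \cite{Kaneko} as the lightest superparticle. We will show that no such degeneracy is needed.

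The spectra of interest have also changed. Pair production of long-lived right-handed staus is now excluded below 520~GeV \cite{CMS} (see also \cite{ATLAS}), which rules out the benchmark of \cite{IR}. For heavier sleptons, neutralino exchange becomes feeble compared with the weak interaction, and the selectron--stau splitting can exceed the Higgs mass. This leads us to consider
\begin{equation}
\slep_R\to\stau_1\,h,\qquad \slep_R\to\stau_1\,Z^{(*)} .
\label{bos}
\end{equation}

The ingredients have appeared before. The flavour conserving three-body width was computed in \cite{AKM}. The closest work is that of Feng {\it et al.} \cite{Feng}, who gave the general slepton couplings to $h$ and $Z$ and the three-body decays they mediate. They observed that these are suppressed by left-right mixing, but fall more slowly with the superparticle masses than the neutralino contribution. They left open whether small mixings could be established at colliders. Katz and Tweedie \cite{KT} showed that flavour {\it conserving} boson emission can dominate over three-body smuon decays when the NLSP is a sneutrino. Flavour violating bosonic decays of squarks were studied in \cite{squarks}.

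What we add is a bound on the branching ratio of (\ref{bos}), showing that it can exceed $\theta^2$ by many orders of magnitude, and the resulting collider sensitivity. We also find that the decays (\ref{bos}) can remove the signals of \cite{IR} altogether. All widths and cross sections are computed analytically at tree level. We have not simulated events, and we treat the efficiency and the background rate as parameters.

In Section II we derive the decay rates and describe the signatures. Section III gives the sensitivity of a 2~TeV collider and compares it with other probes, and Section IV contains our conclusions. The three-body widths are derived in the Appendix.

\section{Flavour violating signatures at electron colliders}

We assume the ordering
\begin{equation}
m_{3/2}<m_1<m<M,\ m_2,\ \dots
\end{equation}
Here $m_{1,2}$ are the stau masses, $m$ is the mass of $\slep_R$, and $M$ is the lightest neutralino mass. All other superparticles are heavier than $\slep_R$. We take $\Delta m\equiv m-m_1\gg m_\tau$ and work in the decoupling limit of the Higgs sector. We neglect the electron and muon Yukawa couplings, and set the left-handed flavour mixing to zero. In the absence of flavour violation,
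\begin{equation}
\stau_1=s_\tau\stau_L+c_\tau\stau_R,\qquad X=s_\tau c_\tau(m_1^2-m_2^2),\qquad m_L^2=s_\tau^2m_1^2+c_\tau^2m_2^2 .
\end{equation}
Unless otherwise stated $\Delta'=0$, and only one $\delta_{RR}$ is non-zero. To first order, the $\slep_R$--$\stau_1$ mixing angle is
\begin{equation}
\theta=\frac{c_\tau\Delta}{m^2-m_1^2}=\frac{c_\tau}{\epsilon}\,\delta^{i3}_{RR},\qquad \epsilon\equiv1-\frac{m_1^2}{m^2}.
\label{theta}
\end{equation}

\subsection{Bosonic decays}

Let $P$ be the projector on $\stau_L$. Let $|\stau_1\rangle$ and $|\slep\rangle$ be exact eigenvectors of (\ref{M2}), with eigenvalues $m_1^2$ and $m^2$.\footnote{The eigenvalues are shifted only at second order in the mixing, and we keep the same symbols for them.} Both decays (\ref{bos}) are governed by the single quantity
\begin{equation}
z=\langle\stau_1|P|\slep\rangle .
\end{equation}
The $Z$ boson couples to the charged sleptons through the matrix $(g/\cos\theta_W)(\sin^2\theta_W-P/2)$. Its off-diagonal element is $-z\,m_Z/v$, with $v=246.2$~GeV.

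The Higgs boson couples through $\partial{\cal M}^2/\partial v$, taken at fixed $\tan\beta$. The entries $X$ and $\Delta'$ are linear in $v$. Since $P{\cal M}^2P=m_L^2P$, together they form the matrix $P{\cal M}^2+{\cal M}^2P-2m_L^2P$. The $D$-terms are quadratic in $v$. They equal $D P$ plus a multiple of the identity, where $D=(2\sin^2\theta_W-\frac12)m_Z^2\cos2\beta$. Taking the matrix element between the two eigenvectors, we obtain
\begin{equation}
\Big\langle\stau_1\Big|\frac{\partial{\cal M}^2}{\partial v}\Big|\slep\Big\rangle=-\frac{W z}{v},\qquad W=2m_L^2-m^2-m_1^2-2D .
\label{hcoup}
\end{equation}
We have dropped the $m_\tau^2$ terms on the diagonal, a correction below $10^{-3}$ for the spectra of Section III. With $\lambda_B=[(m+m_1)^2-m_B^2][(\Delta m)^2-m_B^2]$ for $B=h,Z$, the two-body widths are
\begin{equation}
\Gamma_h=\frac{z^2\,W^2\,\lambda_h^{1/2}}{16\pi v^2m^3},\qquad
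\Gamma_Z=\frac{z^2\,\lambda_Z^{3/2}}{16\pi v^2m^3}.
\label{widths}
\end{equation}
These expressions hold to all orders in $\Delta$ and $\Delta'$. The ratio $\Gamma_h/\Gamma_Z=W^2\lambda_h^{1/2}/\lambda_Z^{3/2}$ is independent of the flavour mixing, and would provide a check of the interpretation of a signal.

It remains to compute $z$. To first order, the stau components $\psi$ of $|\slep\rangle$ solve $(m^2-{\cal M}^2_{\stau})\psi=(\Delta',\Delta)^T$, where ${\cal M}^2_\stau$ is the upper $2\times2$ block of (\ref{M2}). Multiplying the $\stau_L$ component by $s_\tau$ gives
\begin{equation}
z=s_\tau\,\frac{X\Delta+(m^2-m_R^2)\Delta'}{(m^2-m_1^2)(m^2-m_2^2)} .
\label{zgen}
\end{equation}
For $\Delta'=0$ this becomes
\begin{equation}
z=\theta\,s_\tau^2\,\rho,\qquad \rho=\frac{m_2^2-m_1^2}{m_2^2-m^2}>1 .
\label{z}
\end{equation}

\subsection{Branching ratios}

Without flavour violation, the slepton decays through a virtual neutralino, $\slep^-_R\to\ell^-\tau^\pm\stau_1^\mp$. We show in the Appendix that, for any neutralino mixing, the sum of the two widths satisfies
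\begin{equation}
\Gamma_3\le\frac{g'^2K\,m\,\epsilon^5\,\overline F}{7680\,\pi^3},\qquad
K=2g'^2c_\tau^2+\tfrac12(g^2+g'^2)s_\tau^2+y_\tau^2 .
\label{G3}
\end{equation}
Here $y_\tau$ is the tau Yukawa coupling, and
\begin{equation}
\overline F=\frac{F(0)+F(\epsilon)}2,\qquad F(x)=\frac{r^2+1-x}{(1-x)^2(r^2-1+x)^2},\qquad r=\frac Mm .
\label{F}
\end{equation}
If the bino is a mass eigenstate of mass $M$, then $K$ can be replaced by $K_B=g'^2(2c_\tau^2+s_\tau^2/2)$.

We define the enhancement factor $\A$ by
\begin{equation}
R\equiv\frac{\Gamma_h+\Gamma_Z}{\Gamma_3}=\A\,\theta^2,\qquad
BR(\slep_R\to\stau_1+h,Z^{(*)})=\frac{R}{1+R}.
\label{R}
\end{equation}
When the Higgs channel is open, Eqs.~(\ref{widths}), (\ref{z}) and (\ref{G3}) give
\begin{equation}
\A\ \ge\ \frac{480\,\pi^2\,s_\tau^4\rho^2\,W^2\lambda_h^{1/2}}{g'^2K\,\overline F\,v^2m^4\epsilon^5},\qquad \Delta m>m_h .
\label{Ah}
\end{equation}
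For smaller splittings we use the bound (\ref{Zbound}) of the Appendix on the $Z$-mediated width. Since $\epsilon\le2\Delta m/m$, the factor $(\Delta m)^5$ cancels in the ratio, leaving
\begin{equation}
\A\ \ge\ \frac{48\,\pi\,s_\tau^4\rho^2\,\Gamma_Z^{\rm tot}\,m^4}{g'^2K\,\overline F\,v^2m_Z^3}\Big(\frac{m_1}{m}\Big)^{3/2},\qquad \Delta m\le\sqrt2\,m_Z ,
\label{AZ}
\end{equation}
where $\Gamma_Z^{\rm tot}$ is the width of the $Z$ boson. As $\sqrt2\,m_Z>m_h$, the two bounds cover all splittings. They are our main result.

The size of the effect is easiest to see for a pure bino, small $s_\tau$, and $\Delta m$ small compared with the other mass differences. In that limit (\ref{Ah}) reduces to
\begin{equation}
\A\simeq\frac{60\pi^2}{g'^4}\;\frac{\Sigma^2\sqrt{(\Delta m)^2-m_h^2}}{v^2(\Delta m)^5}\;\frac{(M^2-m^2)^2}{M^2+m^2},
\label{Aapprox}
\end{equation}
where $\Sigma=s_\tau^2(m_2^2-m_1^2)$ is the amount by which left-right mixing lowers $m_1^2$. The first factor, about $3.5\times10^4$, arises from comparing a two-body decay with a three-body decay at order $g'^4$. Moreover, the Higgs coupling is approximately $2\theta\Sigma/v$, which is not reduced when the superparticles become heavier at fixed $\Sigma$. At fixed $\Sigma$, $\Delta m$ and $M/m$, one therefore has $R\propto\delta^2m^4$. Rare tau decays scale in the opposite way, as $\delta^2/m^4$.

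The enhancement requires left-right mixing, since $\A\propto s_\tau^4$. It also requires heavy sleptons. For the light spectrum of \cite{IR}, with $m=169$~GeV and a nearly degenerate neutralino, the bosonic decays are unimportant.

\subsection{$e^-e^-$ collider}

This mode produces selectron pairs through neutralino exchange. The signal for $\delta^{13}_{RR}$ is
\begin{equation}
e^-e^-\to\se_R^-\se_R^-\to(\stau_1^-\,h)\,(e^-\tau^\pm\stau_1^\mp),
\label{sigee}
\end{equation}
or the same process with a $Z^{(*)}$. The event contains one prompt electron instead of two. The boson and one of the staus reconstruct the selectron mass, with no neutrino on that side.

For $R\gtrsim1$ there are also many events in which both selectrons decay to bosons. Two like-sign staus and two bosons then appear with no prompt lepton. These events cover the range of large mixing, where (\ref{sigee}) becomes rare again.

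For a pure bino, the spin-summed squared amplitude with two right-handed electrons is $4g'^4M^2s\,[(t-M^2)^{-1}+(u-M^2)^{-1}]^2$, as in \cite{FP}. We integrate it, include the factor $1/2$ for identical scalars, and average over the beam polarizations:
\begin{equation}
\sigma(\se_R^-\se_R^-)=\frac{\pi\alpha'^2M^2\bar\beta}{\Lambda^4}\left[\frac1{1-b^2}+\frac{{\rm artanh}\,b}{b}\right].
\label{sigmaee}
\end{equation}
Here $\alpha'=g'^2/4\pi$, $\bar\beta=(1-4m^2/s)^{1/2}$, $\Lambda^2=M^2-m^2+s/2$ and $b=s\bar\beta/2\Lambda^2$.

\subsection{$e^+e^-$ collider}

Smuon pairs are produced in this mode, which gives access to $\delta^{23}_{RR}$ through
\begin{equation}
e^+e^-\to\smu_R^+\smu_R^-\to(\stau_1^+\,h)\,(\mu^-\tau^\pm\stau_1^\mp),
\label{sigmu}
\end{equation}
together with its charge conjugate and the corresponding $Z^{(*)}$ channels. The muon identifies the flavour of the parent sleptons. For $s\gg m_Z^2$ only hypercharge exchange contributes, and the unpolarized cross section is
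\begin{equation}
\sigma(\smu_R^+\smu_R^-)=\frac{5\pi\alpha'^2\bar\beta^3}{24\,s}.
\label{sigmamu}
\end{equation}

\section{Discovery potential of a 2~TeV linear collider}

We consider four benchmark points. All have $m=800$~GeV, left-handed sleptons near $m_2=1400$~GeV, and a pure bino as the lightest neutralino. The remaining parameters and the resulting widths are listed in Table~\ref{T1}. We use $g'^2=0.13$, $m_h=125$~GeV, $m_Z=91.2$~GeV and $\Gamma_Z^{\rm tot}=2.5$~GeV.

The Higgs channel is open at points A and B, and only the $Z$ channel at point C. At point D the $Z$ boson is virtual. This point has the 20~GeV splitting emphasized in \cite{IR}, and nearly universal right-handed soft masses.

The stau masses lie above the direct limit of \cite{CMS}. The left-right mixing corresponds to $|\mu\tan\beta|<130$~TeV, below the vacuum metastability limit of about 160~TeV for these masses \cite{KY}. At all four points the selectrons and smuons decay promptly.

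\begin{table}
\begin{center}
\begin{tabular}{|c|ccc|ccc|cc|}\hline
Point & $m_1$ & $s_\tau$ & $M$ & $\Gamma_h/\theta^2$ & $\Gamma_Z/\theta^2$ & $\Gamma_3$ & $\A$ & $\theta^2/\delta^2$\\ \hline\hline
A & 650 & 0.10 & 1050 & 0.083 & $4.5\times10^{-4}$ & $2.57\times10^{-6}$ & $3.3\times10^4$ & 8.57\\
B & 650 & 0.15 & 2000 & 0.41 & $2.3\times10^{-3}$ & $1.95\times10^{-7}$ & $2.1\times10^6$ & 8.46\\
C & 690 & 0.15 & 2000 & -- & $3.1\times10^{-4}$ & $4.18\times10^{-8}$ & $7.5\times10^3$ & 14.9\\
D & 780 & 0.15 & 2000 & -- & $1.8\times10^{-9}$ & $8.96\times10^{-12}$ & $2.0\times10^2$ & 401\\ \hline
\end{tabular}
\end{center}
\caption{Benchmark points, with masses and widths in GeV. The entry $\Gamma_3$ is the bound (\ref{G3}) with $K=K_B$, which exceeds the exact integral by at most about 10\%. At point D, $\Gamma_Z$ is the lower bound (\ref{Zbound}). Virtual Higgs exchange, which would add to the signal at C and D, is omitted.}
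\label{T1}
\end{table}

We take $\sqrt s=2$~TeV and unpolarized beams. The integrated luminosity is 500~fb$^{-1}$ in the $e^-e^-$ mode, as in \cite{IR}, and 2~ab$^{-1}$ in the $e^+e^-$ mode. A signal event is required to contain:
\begin{itemize}
\item two tracks identified as staus;
\item exactly one isolated electron or muon, and one hadronically decaying tau;
\item a separate hadronic system, consistent with $h\to b\bar b$ or $Z^{(*)}\to q\bar q$;
\item an invariant mass of this system and one stau that is consistent with $m$.
\end{itemize}
If $N$ slepton pairs are produced and $\eta$ is the total efficiency, the number of signal events is
\begin{equation}
S=2N\eta\,\frac{R}{(1+R)^2}.
\label{S}
\end{equation}
We assume $\eta=0.1$. This allows 0.6 for stau identification, the value used in \cite{IR}, 0.58 for $h\to b\bar b$ and 0.65 for the hadronic tau decay. A factor of 0.44 is left for acceptance, tagging and beam radiation. The reach in $\delta$ scales approximately as $(N\eta)^{-1/2}$.

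At this energy the only superparticles that can be pair produced on shell are $\stau_1$, $\se_R$ and $\smu_R$. In particular, the thresholds for $\stau_1\stau_2$, $\se_R\se_L$ and neutralino pairs are closed. The flavour conserving cascades thus contain no Higgs or $Z$ boson at lowest order. A slepton pair can pass the selection in two ways. An $\ell\tau$ pair may be mistaken for the hadronic system. Alternatively, a boson may be radiated at higher order while a lepton and a tau are both missed.

We denote by $p$ the total fraction of flavour conserving pairs that pass, so that the background is $B=pN$. We adopt the discovery criterion of \cite{IR}, $S/\sqrt{S+B}\ge5$, which is equivalent to
\begin{equation}
S\ge\tfrac12\Big(25+\sqrt{625+100\,B}\Big).
\label{crit}
\end{equation}
We quote results for negligible $B$, that is, for $S=25$. The statistical reach depends only weakly on this choice. For our largest sample, $p=10^{-3}$ would raise the smallest accessible $\delta$ by a factor of 1.2, and $p=10^{-2}$ by a factor of 1.8.

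\subsection{$e^-e^-$ collider}

Eq.~(\ref{sigmaee}) gives 34.3~fb at point A and 22.6~fb at the other points. Setting $S=25$ in (\ref{S}), we find $R=7.4\times10^{-3}$ and $R=1.13\times10^{-2}$, respectively. The corresponding values of $\delta^{13}_{RR}=\epsilon\sqrt{R/\A}/c_\tau$ are shown in Table~\ref{T2}.

For a general neutralino sector, $K_B$ must be replaced by $K$. With $y_\tau=0.4$ and the same $N$ and $M$, this weakens the reach by a factor of at most 1.3.

\begin{table}
\begin{center}
\begin{tabular}{|c|c|cc|cc|}\hline
 & & \multicolumn{2}{c|}{$\delta^{13}_{RR}$} & \multicolumn{2}{c|}{$\delta^{23}_{RR}$}\\
Point & $N(\se_R^-\se_R^-)$ & bosonic & multilepton & bosonic & multilepton\\ \hline\hline
A & $1.72\times10^4$ & $1.6\times10^{-4}$ & $1.2\times10^{-2}$ & $4.1\times10^{-4}$ & $2.9\times10^{-2}$\\
B & $1.13\times10^4$ & $2.5\times10^{-5}$ & $1.5\times10^{-2}$ & $5.1\times10^{-5}$ & $3.6\times10^{-2}$\\
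C & $1.13\times10^4$ & $3.2\times10^{-4}$ & $1.2\times10^{-2}$ & $6.4\times10^{-4}$ & $2.7\times10^{-2}$\\
D & $1.13\times10^4$ & $3.7\times10^{-4}$ & $2.2\times10^{-3}$ & $7.6\times10^{-4}$ & $5.2\times10^{-3}$\\ \hline
\end{tabular}
\end{center}
\caption{Smallest mass insertions that give 25 events for $\eta=0.1$. The multilepton columns refer to the $e^-e^-$ channels of \cite{IR}, evaluated at the same points and ignoring their depletion by the bosonic decays. The bosonic reach in $\delta^{23}_{RR}$ refers to the $e^+e^-$ mode.}
\label{T2}
\end{table}

The published numbers of \cite{IR} refer to a different spectrum and energy, so we evaluate their channels at our points. As shown in the Appendix, these channels together yield at most $11N\theta^2$ events for $\delta^{13}_{RR}$, to be compared with $2N\A\theta^2$ for the process (\ref{sigee}). At equal efficiency, the reach thus improves by a factor of at least $\sqrt{2\A/11}$ for $R\ll1$. This is about 75, 600, 35 and 6 at points A, B, C and D. The bosonic channel remains the more sensitive one at all four points even if the multilepton channels are granted perfect efficiency.

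This comparison overstates the power of the multilepton channels, because every three-body branching ratio is divided by $1+R$. The four-lepton signals involve two such decays, and the two-lepton signal involves one. Their total number therefore obeys
\begin{equation}
n_{\rm multilepton}\le N\theta^2\left[\frac{8}{(1+R)^2}+\frac{3}{1+R}\right]<\frac{5N}{\A},
\label{ceiling}
\end{equation}
where we used $\theta^2=R/\A$ and $R/(1+R)^2\le1/4$. At points A, B and C the right-hand side is below 3, 0.03 and 8 events, before any efficiency is applied. For these spectra, no value of $\delta^{13}_{RR}$ in the small-angle regime allows a discovery in the neutralino-mediated channels.

In terms of the mixing angle, the $5\sigma$ reach is $\theta=4.8\times10^{-4}$ at A and $7\times10^{-5}$ at B. This is 20 and 120 times below the 90\% confidence level limit expected from $3\times10^4$ stopped staus \cite{HI}, and it needs no stopping detector.

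Rare decays are much less sensitive. The bounds tabulated in \cite{IR} correspond to $BR(\tau\to e\gamma)\simeq5\times10^{-6}(\delta^{13}_{RR})^2$ for $m=169$~GeV. Rescaling by $\tan^2\beta/m^4$ suggests a coefficient of order $10^{-7}$ for our spectra. Even a limit of $10^{-9}$ would then probe only $\delta^{13}_{RR}\sim0.1$.

The same search constrains chirality-changing flavour violation. By (\ref{zgen}), it measures the combination $\Delta+(m^2-m_R^2)\Delta'/X$. For $\Delta=0$, the reach is $\delta^{13}_{RL}=7\times10^{-5}$ at A and $2\times10^{-5}$ at B. If the two terms cancel, the bosonic widths vanish and one is left with the multilepton channels.

\subsection{$e^+e^-$ collider}

Eq.~(\ref{sigmamu}) gives 1.47~fb, or $N=2.95\times10^3$ smuon pairs. Twenty-five events require $R=0.046$, which leads to the values of $\delta^{23}_{RR}$ in Table~\ref{T2}. They improve on the $e^-e^-$ channel $\se_R\to e\mu\stau_1$ of \cite{IR} by factors of about 70, 700, 40 and 7. The gain does not come from the larger luminosity. Within the smuon sample itself, the bosonic decays outnumber the neutralino-mediated flavour violating decays by a factor of at least $\A/4$.

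These sensitivities cover mixing angles of the size suggested by quark mixing \cite{BH}. At point A, an angle $\theta=|V_{ts}|\simeq0.04$ makes 98\% of the smuons decay to a stau and a boson. An angle $\theta=|V_{td}|\simeq0.009$ does the same for 70\% of the selectrons.

The method does not improve the reach in $\delta^{12}_{RR}$, since the selectron and the smuon are too close in mass for boson emission between them to matter. That parameter is better studied through $\mu\to e\gamma$ and slepton oscillations \cite{ACFH}. If it is non-zero, our formulas apply to the two light-flavour mass eigenstates, with the pair $(\delta^{13},\delta^{23})$ rotated accordingly.

\section{Conclusions}

We have shown that, in the long-lived stau scenario, the decays $\slep_R\to\stau_1h$ and $\slep_R\to\stau_1Z^{(*)}$ can be far more sensitive to tau flavour violation than the channels considered so far. Their rate relative to the flavour conserving decay is $\A\theta^2$. The factor $\A$ is bounded from below by Eqs.~(\ref{Ah}) and (\ref{AZ}) for any neutralino mixing, and it grows with the superparticle masses. For sleptons above the present LHC limit with $s_\tau=0.10$--$0.15$, we find values from $2\times10^2$ to $2\times10^6$.

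When the Higgs channel is open, our benchmarks give a discovery reach of $\delta^{13}_{RR}=2.5\times10^{-5}$ to $1.6\times10^{-4}$, and $\delta^{23}_{RR}=5\times10^{-5}$ to $4\times10^{-4}$. These values are roughly two to three orders of magnitude below the $0.02$ and $0.03$ of \cite{IR}. For the same spectra, the neutralino-mediated signals of $\delta^{13}_{RR}$ are depleted to a few events at most.

The absolute sensitivities depend on the assumed efficiency and background rate, which call for a detector study. The branching ratios do not, and they apply equally to sleptons produced at hadron or muon colliders.

\section*{Appendix}

{\it Flavour conserving width.} Let $N_{jk}$ be the unitary neutralino mixing matrix, with masses $M_j\ge M$. The slepton couples to the $j$th neutralino with strength $a_j^\ell$. The stau has the two chiral couplings $a_j^\tau$ and $b_j^\tau$ \cite{AKM}:
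\begin{gather}
a_j^\ell=\sqrt2g'N_{j1},\qquad a_j^\tau=\sqrt2g'N_{j1}c_\tau+y_\tau N_{j3}s_\tau,\nonumber\\
b_j^\tau=-\tfrac1{\sqrt2}(g'N^*_{j1}+gN^*_{j2})s_\tau+y_\tau N^*_{j3}c_\tau .
\end{gather}
Unitarity implies $\sum_j|a_j^\ell|^2=2g'^2$ and $\sum_j(|a_j^\tau|^2+|b_j^\tau|^2)=K$.

Let $k$, $l$ and $q$ be the momenta of the light lepton, the tau and the virtual neutralino. We neglect the tau mass in the kinematics. The momentum and mass terms of the propagator then lead to opposite tau helicities and do not interfere. For $\slep^-\to\ell^-\tau^+\stau_1^-$,
\begin{equation}
\sum_{\rm spins}|T|^2=2|C_1|^2\big[2(k\cdot q)(l\cdot q)-q^2\,k\cdot l\big]+2|C_2|^2\,k\cdot l ,
\end{equation}
where
\begin{equation}
C_1=\sum_j\frac{a_j^{\ell*}a_j^\tau}{M_j^2-q^2},\qquad C_2=\sum_j\frac{M_j\,a_j^{\ell*}b_j^\tau}{M_j^2-q^2}.
\end{equation}
Averaging over the tau direction in the rest frame of $q$ replaces $l^\mu$ by $q^\mu(l\cdot q)/q^2$. With $2k\cdot q=m^2-q^2$ and $2l\cdot q=q^2-m_1^2$, we obtain
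\begin{equation}
\frac{d\Gamma}{dq^2}=\frac{(m^2-q^2)^2(q^2-m_1^2)^2}{512\pi^3m^3q^2}\left(|C_1|^2+\frac{|C_2|^2}{q^2}\right),\qquad m_1^2\le q^2\le m^2,
\end{equation}
in agreement with \cite{AKM}. The channel $\ell^-\tau^-\stau_1^+$ follows from the exchange $a_j^\tau\leftrightarrow b_j^{\tau*}$.

Both $1/(M_j^2-q^2)$ and $M_j/(M_j^2-q^2)$ decrease with $M_j$ for $M_j^2>q^2$. By the Cauchy--Schwarz inequality, the sum of $|C_1|^2$ over the two channels is therefore at most $2g'^2K/(M^2-q^2)^2$. The sum of $|C_2|^2$ is at most $M^2$ times the same quantity. Setting $q^2=m^2(1-x)$, we find
\begin{equation}
\Gamma_3\le\frac{g'^2K\,m}{256\pi^3}\int_0^\epsilon dx\;x^2(\epsilon-x)^2F(x).
\label{G3int}
\end{equation}
For a pure bino this is an equality, with $K$ replaced by $K_B$.

The function $F$ is the sum of $(1-x)^{-1}(r^2-1+x)^{-2}$ and $r^2(1-x)^{-2}(r^2-1+x)^{-2}$. Each term has a convex logarithm, so $F$ is convex. The weight $x^2(\epsilon-x)^2$ is symmetric about $\epsilon/2$ and integrates to $\epsilon^5/30$. Hence the integral in (\ref{G3int}) lies between $\epsilon^5F(\epsilon/2)/30$ and $\epsilon^5\overline F/30$. The upper value gives (\ref{G3}), and the lower value gives the accuracy quoted in Table~\ref{T1}.

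{\it Virtual $Z$ boson.} Let $q$ now be the momentum of a pair of massless fermions from the $Z$ boson. Their current, summed over spins and integrated over angles, gives a tensor proportional to $q^\mu q^\nu-q^2g^{\mu\nu}$. Contraction with the slepton current yields $\lambda(q^2)=[(m+m_1)^2-q^2][(\Delta m)^2-q^2]$, and phase space supplies a further $\lambda^{1/2}$. Summing over the fermions, we have
\begin{equation}
\Gamma_Z=\frac{z^2\,m_Z\Gamma_Z^{\rm tot}}{16\pi^2v^2m^3}\int_0^{(\Delta m)^2}\!dq^2\,\frac{\lambda^{3/2}(q^2)}{(q^2-m_Z^2)^2+(m_Z\Gamma_Z^{\rm tot})^2}.
\end{equation}
The normalization is fixed by the narrow-width limit, which must reproduce (\ref{widths}). The hadronic final states used in our selection do not interfere with neutralino exchange.

On the integration range, $\lambda\ge4mm_1[(\Delta m)^2-q^2]$. For $\Delta m\le\sqrt2\,m_Z$ the denominator is at most $m_Z^4$, up to a relative correction $(\Gamma_Z^{\rm tot}/m_Z)^2<10^{-3}$. It follows that
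\begin{equation}
\Gamma_Z\ge\frac{z^2\,\Gamma_Z^{\rm tot}(\Delta m)^5}{5\pi^2v^2m_Z^3}\Big(\frac{m_1}m\Big)^{3/2}.
\label{Zbound}
\end{equation}

{\it Multilepton channels.} We consider a pure bino and work at leading order in $\theta$ and $s_\tau$. Flavour violation changes the lepton at one of the two bino vertices, at the cost of a factor $\theta$ in the amplitude.

Each of the decays $\slep^-\to\ell^-\ell^+\stau_1^-$ and $\slep^-\to\tau^-\tau^+\stau_1^-$ has $\theta^2$ times the width of $\slep^-\to\ell^-\tau^+\stau_1^-$. The decays into $\ell^-\ell^-\stau_1^+$ and $\tau^-\tau^-\stau_1^+$ contain identical leptons and have two diagrams each. Since $\frac12|T_a-T_b|^2\le|T_a|^2+|T_b|^2$, each has at most $2\theta^2$ times the width of $\slep^-\to\ell^-\tau^-\stau_1^+$. The four widths thus add up to at most $4\theta^2\Gamma_3$, which gives $8\theta^2$ per slepton pair.

The cross section for $e^-e^-\to\se_R^-\stau_1^-$ is $2\theta^2$ times (\ref{sigmaee}), with $m^2\to(m^2+m_1^2)/2$ in $\Lambda^2$ and $\bar\beta\to\{[s-(m+m_1)^2][s-(\Delta m)^2]\}^{1/2}/s$. At our points these replacements increase (\ref{sigmaee}) by less than 12\%, so this channel gives fewer than $3N\theta^2$ events. The total for $\delta^{13}_{RR}$ is therefore below $11N\theta^2$.

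For $\delta^{23}_{RR}$, the decay $\se_R\to e\mu\stau_1$ has branching ratio $\theta^2$ and gives $2N\theta^2$ events.

\end{document}
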